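\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Superluminality and Instability of Screened Solutions with Any Number of Galileons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical solutions of the $SO(N)$ multi-galileon theory are known to have a gradient instability and superluminal fluctuations. We extend both findings, first without the internal symmetry and then without spherical symmetry. In the general four-dimensional theory of $N$ galileons, a radially stable spherical solution whose fifth force falls below the free value at even one radius is superluminal throughout its far zone. This settles the case $N\geq3$, left open by Garcia-Saenz. If there is no cubic vertex, gradient stability bounds the suppression of the force by a constant depending only on $N$, so a screened point source is always unstable. In the $SO(N)$ theory, the instability occurs around any sufficiently compact static charge, whatever its shape and its coupling to the fields. Finally, a localized background of any multi-galileon theory, possibly time dependent, that is everywhere ghost free and subluminal must solve the free field equation.
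\end{abstract}

\maketitle

\section{Introduction}

Infrared modifications of gravity usually contain light scalars, whose force must be suppressed near matter if local tests are to be passed. In the Dvali-Gabadadze-Porrati (DGP) model~\cite{DGP} this happens through the Vainshtein mechanism~\cite{Vainshtein,NR}, driven by a derivative self-interaction of the brane bending mode. Galileons~\cite{NRT} generalize this interaction, keeping the symmetry $\pi\to\pi+c+b_\mu x^\mu$ and second order field equations. Their multi-field versions~\cite{DDE,PSZ1,PSZsol} arise from branes of higher co-dimension, where the $N$ bending modes also carry an $SO(N)$ symmetry~\cite{HTW}.

Andrews, Hinterbichler, Khoury and Trodden~\cite{AHKT} studied the $SO(N)$ theory with a point source and a non-derivative coupling to matter. Their screened solution has an angular gradient instability near the source. It also has superluminal modes, which may obstruct a standard ultraviolet completion~\cite{Adams}. The solution points along one direction in field space, so the analysis is close to that of a single galileon~\cite{NRT}.

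Without the internal symmetry, the solution can turn in field space and different fields can scale differently with radius. It was proposed that two fields could avoid superluminality in this way~\cite{PSZ2}. This was ruled out by de Fromont, de Rham, Heisenberg and Matas~\cite{dF} and by Garcia-Saenz~\cite{GS}, but for general $N$ their results are partial. Ref.~\cite{dF} finds superluminality when a cubic vertex contributes at leading order in the far field, or around a specially chosen extended source. Ref.~\cite{GS}, which omits the quintic vertex, shows that a stable screened point source has either superluminal or extremely slow modes. It poses as an open problem whether superluminality can be avoided for $N\geq3$. The later subluminal examples that we know of use cosmological boundary conditions~\cite{BCG,GKP} or a curved background~\cite{GGHT}. Away from spherical symmetry, Endlich and Wang~\cite{EW} showed that for a single field other than that of DGP, stability at one point does not guarantee stability elsewhere.

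In this paper we prove four results in flat space, with trivial behavior at infinity. For a spherical solution, $f(r)$ denotes the ratio of the fifth force to its value in the free theory.
\begin{enumerate}
\item[(i)] For any $N$ and any cubic, quartic and quintic couplings, a spherical solution that is radially stable for $r\geq R$ and has $f(R)<1$ is superluminal at every sufficiently distant point. This answers the question of Ref.~\cite{GS} in the negative.
\item[(ii)] If the cubic couplings vanish, a spherical solution that is gradient stable for $r\geq R$ has $f(R)\geq f_N>0$, where $f_N$ depends only on $N$. The instability of Ref.~\cite{AHKT} thus extends to every theory without a cubic vertex.
\item[(iii)] In the $SO(N)$ theory with positive quartic coupling, take a static source of any shape and with any coupling to the fields. Every sphere that encloses it contains an unstable point, provided its radius is less than $0.72$ times the instability radius of the spherical solution of the same charge. Every stable vacuum point at which the fields have nonzero second derivatives is superluminal.
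\item[(iv)] For any $N$ and any self-couplings, a localized background that is ghost free and subluminal everywhere, including inside a non-derivatively coupled source, solves the free field equation. No symmetry or time independence is assumed.
\end{enumerate}

\section{The model}

We use signature $(-+++)$ and define
\be
[\pi^{I_1},\ldots,\pi^{I_m}]=\delta^{\mu_1\ldots\mu_m}_{\nu_1\ldots\nu_m}\,
\partial_{\mu_1}\partial^{\nu_1}\pi^{I_1}\cdots\partial_{\mu_m}\partial^{\nu_m}\pi^{I_m}\ ,
\qquad \delta^{\mu_1\ldots\mu_m}_{\nu_1\ldots\nu_m}=\det(\delta^{\mu_i}_{\nu_j})\ .
\ee
About a ghost-free vacuum the kinetic term can be made canonical. The general multi-galileon field equations are then~\cite{DDE,PSZ1,PSZsol}
\be
{\cal E}_I\equiv\Box\pi_I+a_{IJK}[\pi^J,\pi^K]+b_{IJKL}[\pi^J,\pi^K,\pi^L]
+c_{IJKLM}[\pi^J,\pi^K,\pi^L,\pi^M]=J_I\ .
\label{eom}
\ee
The cubic, quartic and quintic couplings $a$, $b$ and $c$ are constant tensors. They are totally symmetric, because the equations follow from an action. Of the source $J_I$ we assume for now only that it vanishes outside matter. The $SO(N)$ theory is the case
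\be
a=c=0\ ,\qquad b_{IJKL}=\frac{\lambda}{3}\left(\delta_{IJ}\delta_{KL}+\delta_{IK}\delta_{JL}+\delta_{IL}\delta_{JK}\right)\ ,
\label{son}
\ee
with $\lambda$ normalized as in the field equations of Ref.~\cite{AHKT}.

Arguments of $a$ and $b$ denote contractions with field-space vectors. Thus $a(u)$ and $b(u,v)$ are symmetric matrices, $a(u,v)$ and $b(u,v,w)$ are vectors, and $b(u,v,w,z)$ is a number. Inequalities between symmetric matrices are meant as inequalities between quadratic forms. Backgrounds are taken to be three times continuously differentiable in the region considered.

For a static field we write $H^I_{ij}=\partial_i\partial_j\pi^I$. We say that a static solution has charge $q^I$ if, uniformly in direction,
\be
H^I_{ij}=\frac{q^I}{r^3}\left(\delta_{ij}-3\hat x_i\hat x_j\right)+O(r^{-4})\qquad(r\to\infty)\ .
\label{coulomb}
\ee
This is the falloff of $\pi^I\simeq-q^I/r$, with arbitrary higher multipoles.

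\section{Spherically symmetric solutions}

Let $\pi^I=\pi^I(r)$ and $y^I=r^{-1}\dd\pi^I/\dd r$. The eigenvalues of $H^I$ are $y^I+r\,\dd y^I/\dd r$, $y^I$ and $y^I$. The quintic term in (\ref{eom}) vanishes on static fields, and the other terms are total derivatives. Outside the source one integration gives
\be
y+2a(y,y)+2b(y,y,y)=\sigma\hat q\ ,\qquad \sigma\equiv\frac{|q|}{r^3}\ ,\qquad \hat q\equiv\frac{q}{|q|}\ .
\label{alg}
\ee
We consider solutions on $r\geq R$ with $q\neq0$ and $y\to0$ at infinity. By the implicit function theorem, $y=\sigma\hat q+O(\sigma^2)$ is analytic near $\sigma=0$, so (\ref{coulomb}) holds.

When matter couples universally to one linear combination of the fields, that combination is $\hat q\cdot\pi$. The fifth force, relative to its value without self-interactions, is then
\be
f(r)=\frac{\hat q\cdot y}{\sigma}\ .
\ee
We take this as the definition of $f$ in general. Vainshtein screening of a point source means that $f\to0$ as $r\to0$. Since $\hat q\cdot y\leq|y|$, a lower bound on $f$ also excludes suppression of the total field gradient.

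\section{Perturbations: Stability and subluminality}

Outside matter, fluctuations obey $Z^{\mu\nu}_{IJ}\partial_\mu\partial_\nu\delta\pi^J=0$, where
\begin{align}
(Z_{IJ})^\mu{}_\nu={}&\delta_{IJ}\delta^\mu_\nu
+2a_{IJK}\,\delta^{\mu\alpha}_{\nu\beta}\,\partial_\alpha\partial^\beta\pi^K
+3b_{IJKL}\,\delta^{\mu\alpha\gamma}_{\nu\beta\delta}\,\partial_\alpha\partial^\beta\pi^K\partial_\gamma\partial^\delta\pi^L\nonumber\\
&+4c_{IJKLM}\,\delta^{\mu\alpha\gamma\rho}_{\nu\beta\delta\kappa}\,\partial_\alpha\partial^\beta\pi^K\partial_\gamma\partial^\delta\pi^L\partial_\rho\partial^\kappa\pi^M\ .
\label{Z}
\end{align}
This tensor is symmetric in both pairs of indices, and $\partial_\mu Z^{\mu\nu}=0$ identically.

On a static background $Z^{0i}=0$. The kinetic matrix $K^t=-Z^{00}$ and the gradient matrix $K(n)=Z^{ij}n_in_j$ along a unit vector $n$ are
\begin{align}
K^t_{IJ}&=\delta_{IJ}+2a_{IJK}[\pi^K]+3b_{IJKL}[\pi^K,\pi^L]+4c_{IJKLM}[\pi^K,\pi^L,\pi^M]\ ,\label{Kt}\\
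K_{IJ}(n)&=\delta_{IJ}+2a_{IJK}[\pi^K]_n+3b_{IJKL}[\pi^K,\pi^L]_n\ .\label{Kn}
\end{align}
The subscript $n$ means that the Hessians are restricted to the plane orthogonal to $n$.

A point is \emph{ghost free} if $K^t>0$, and \emph{gradient stable} if $K(n)\geq0$ for all $n$. It is \emph{stable} if both hold. Where gradient stability fails, fluctuations of arbitrarily short wavelength have negative gradient energy. At a ghost-free point the squared propagation speeds are the eigenvalues of $(K^t)^{-1}K(n)$. Such a point is therefore \emph{superluminal} exactly when $K^t-K(n)$ has a negative eigenvalue for some $n$.

On a spherical background, (\ref{Kn}) gives the radial and angular gradient matrices
\be
K^r=1+4a(y)+6b(y,y)\ ,\qquad K^\Omega=K^r+\frac r2\frac{\dd K^r}{\dd r}\ .
\label{KrKO}
\ee
Radial stability means $K^r\geq0$. Note that $K^r$ is the Jacobian of the left side of (\ref{alg}), so that
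\be
K^r\frac{\dd y}{\dd\sigma}=\hat q\ .
\label{jac}
\ee

\subsection{Superluminality}

We first find what subluminality requires far from a static source of any shape. There $K^t\to1$, so the far zone is ghost free.

Suppose that the matrix $a(q)$ has a unit eigenvector $\xi$ with eigenvalue $\mu\neq0$. Since $[\pi]-[\pi]_n=H_{ij}n_in_j$, equations (\ref{coulomb}), (\ref{Kt}) and (\ref{Kn}) give
\be
\xi\cdot\left(K^t-K(n)\right)\xi=\frac{2\mu}{r^3}\left(1-3(n\cdot\hat x)^2\right)+O(r^{-4})\ .
\ee
At every sufficiently distant point this is negative, either for $n=\hat x$ or for $n\perp\hat x$.

Suppose instead that $a(q)=0$. The Coulomb part of each Hessian then drops out of the cubic term in (\ref{eom}), and the vacuum equation gives $[\pi^I]=O(r^{-8})$. For an orthonormal triad $n_i$ we have
\be
\sum_i[\pi^K]_{n_i}=2[\pi^K]\ ,\qquad
\sum_i[\pi^K,\pi^L]_{n_i}=[\pi^K,\pi^L]=-\frac{6q^Kq^L}{r^6}+O(r^{-7})\ .
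\ee
It follows that
\be
\sum_{i=1}^3\left(K^t-K(n_i)\right)=-\frac{36}{r^6}\,b(q,q)+O(r^{-7})\ .
\ee
If $b(q,q)$ has a positive eigenvalue, at least one of the three matrices on the left has a negative eigenvalue. Hence every sufficiently distant point is superluminal unless
\be
a(\hat q)=0\qquad\text{and}\qquad b(\hat q,\hat q)\leq0\ .
\label{far}
\ee
For point sources these conditions are known~\cite{PSZ2,dF,GS}.

Earlier arguments compare (\ref{far}) with an expansion near the source, which requires control of the possible scalings of all the fields. We avoid this by evaluating $K^r$ along the fixed direction $\hat q$. The total symmetry of the couplings, which was also exploited in Appendix C of Ref.~\cite{GS}, lets us exchange the roles of $\hat q$ and $y$. If (\ref{far}) holds, then for every $y$, however large,
\be
\hat q\cdot K^r\hat q=1+4\,\hat q\cdot a(\hat q)\,y+6\,y\cdot b(\hat q,\hat q)\,y\leq1\ .
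\label{key}
\ee
Now let $K^r\geq0$ for $r\geq R$, and write $v=\dd y/\dd\sigma$. The Cauchy-Schwarz inequality for the form $K^r$, together with (\ref{jac}) and (\ref{key}), gives
\be
1=\left(\hat q\cdot K^rv\right)^2\leq\left(\hat q\cdot K^r\hat q\right)\left(v\cdot K^rv\right)\leq v\cdot K^rv=\frac{\dd(\hat q\cdot y)}{\dd\sigma}\ .
\ee
Integrating from $\sigma=0$, where $y=0$, we obtain
\be
f(r)\geq1\qquad\text{for all }r\geq R\ .
\ee

\emph{A radially stable solution with $f<1$ at any radius must therefore violate (\ref{far}), and is superluminal at every sufficiently distant point.} This proves (i). Condition (\ref{far}) involves only the direction of the charge. So once a theory screens one spherical source with radial stability, every static source with a nonzero charge parallel to $\hat q$ has a superluminal far zone, whatever its size and shape.

The threshold $f=1$ is sharp, even among interacting theories. Take $N=1$, $a=c=0$ and $b<0$. In the exterior region $6|b|y^2<1$ we have $K^r>0$ and $K^t>0$, with squared speeds $(1+6by^2)^2/(1-6by^2)^2$ and $1/(1-6by^2)$. This region is stable and subluminal, and $f=1/(1+2by^2)$ takes values arbitrarily close to $1$ from above.

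\subsection{Gradient instability}

We now set $a=0$, leaving $b$ and $c$ arbitrary. This is forced by any internal symmetry that has no invariant symmetric tensor of rank three. Let a dot denote the derivative with respect to $s=-2\ln(r/R)$, which increases inward. Then $\dot\sigma=\frac32\sigma$, and
\be
K^\Omega=K^r-\dot K^r\ ,\qquad K^r\dot y=\tfrac32\sigma\hat q\ .
\label{dots}
\ee
Define
\be
A=y\cdot y\ ,\qquad B=b(y,y,y,y)\ ,\qquad L=A+3B\ .
\ee
Equation (\ref{alg}) implies $A>0$, and contracting it with $y$ gives $A+2B=\sigma^2f$. Also $y\cdot K^r\dot y=\frac12\dot L$. The second equation in (\ref{dots}) and the definition of $K^r$ therefore yield
\be
\dot L=3\sigma^2f=2L+A\ ,\qquad y\cdot K^ry=A+6B=2L-A\ .
\label{Ldot}
\ee
Since $y\cdot\dot K^ry=3\dot B=\dot L-\dot A$, we arrive at the exact identity
\be
y\cdot K^\Omega y=\dot A-2A=-\frac1{2r^3}\frac{\dd}{\dd r}\left(r^2\left|\frac{\dd\pi}{\dd r}\right|^2\right)\ .
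\label{identity}
\ee

There is thus an angular instability wherever $r|\dd\pi/\dd r|$ increases outward. In the $SO(N)$ theory this happens for $6\lambda y^2>1$, as found in Ref.~\cite{AHKT}. For any $N$ and $b$, the identity excludes the usual quartic Vainshtein profile, in which $\dd\pi/\dd r$ tends to a constant at the source. It does not yet exclude a solution in which $\hat q\cdot\pi$ is screened while other fields grow quickly. We now rule this out as well.

Assume $K^r\geq0$ and $K^\Omega\geq0$ for $r\geq R$. By (\ref{Ldot}), $L\geq A/2>0$, so we may define
\be
w=\frac LA\ ,\qquad\theta=\frac{3B}{L}=1-\frac1w\ ,\qquad\tau=\ln L-2s\ .
\ee
At infinity, $w\to1$, $\theta\to0$ and $L/\sigma^2\to1$. Equation (\ref{Ldot}) gives $\dot\tau=1/w>0$, so $\tau$ can serve as the radial coordinate. Equation (\ref{identity}) gives $\dot A\geq2A$, and hence
\be
\frac{\dd\ln w}{\dd\tau}=\dot w=2w+1-w\frac{\dot A}{A}\leq1\ .
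\label{wgrowth}
\ee
The derivative of $\ln(L/\sigma^2)$ with respect to $s$ is $-\theta$, and $f=(2L+A)/3\sigma^2$. Therefore
\be
f(R)\geq\frac23\exp\left(-\int\theta\,w\,\dd\tau\right)\ ,
\label{fint}
\ee
where the integral runs over the whole exterior $r\geq R$.

To bound this integral we compare different radii. Take points $s_j$, denote the values there by $y_j$, $L_j$ and so on, and form the symmetric matrix
\be
M_{jk}=\frac{3\,b(y_j,y_j,y_k,y_k)}{\sqrt{L_jL_k}}\ .
\ee
Its entries are values of one bilinear form on the symmetric tensors $y_j\otimes y_j/\sqrt{L_j}$. However many points are taken, its rank is therefore at most
\be
d=\tfrac12N(N+1)\ .
\ee

The diagonal entries are $M_{jj}=\theta_j$. For the others, note that $K^\Omega\geq0$ says that the matrix $e^{-s}K^r$ is non-increasing in $s$. Hence for $s_j<s_k$,
\be
0\leq y_j\cdot K^r(s_k)\,y_j\leq e^{s_k-s_j}\,y_j\cdot K^r(s_j)\,y_j\leq2L_j\,e^{s_k-s_j}\ .
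\ee
We have $6b(y_j,y_j,y_k,y_k)=y_j\cdot K^r(s_k)y_j-A_j$, with $0<A_j\leq2L_j$. The absolute value of this quantity is thus at most $2L_je^{s_k-s_j}$, which gives
\be
|M_{jk}|\leq e^{-|\tau_j-\tau_k|/2}\ .
\ee

Fix $0<\epsilon<1$ and let $h=2\ln(1+2/\epsilon)$. Consider finitely many points that all have $\theta\geq\epsilon$ and are separated in $\tau$ by at least $h$. In each row of $M$, the absolute values of the off-diagonal entries sum to less than
\be
2\sum_{m\geq1}e^{-mh/2}=\epsilon\ .
\ee
So $M$ is strictly diagonally dominant and hence invertible, and there can be at most $d$ such points.

The set where $\theta\geq\epsilon$ is compact, because $\theta\to0$ at infinity. Choose its first point in $\tau$, then its first point at least $h$ further on, and so on. This stops after at most $d$ choices, so the set is covered by $d$ intervals of length $h$. Its length in $\tau$ therefore satisfies
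\be
\ell(\epsilon)\leq2d\ln(1+2/\epsilon)\ .
\label{length}
\ee

This has two consequences. First, any point with $w>2$ is reached from a point with $w=2$ along an interval on which $\theta\geq\frac12$. By (\ref{wgrowth}) and (\ref{length}),
\be
w\leq2e^{\ell(1/2)}\leq2\cdot25^d\ .
\ee
Second, since $\theta<1$,
\be
\int\max(\theta,0)\,\dd\tau=\int_0^1\ell(\epsilon)\,\dd\epsilon\leq2d\ln\frac{27}4<4d\ .
\ee
Inserting both bounds in (\ref{fint}), we find
\be
f(R)\geq f_N\equiv\tfrac23\exp\left(-8d\cdot25^d\right)\ .
\label{fN}
\ee

\emph{In a theory without a cubic vertex, a point-source solution with $f\to0$ as $r\to0$ therefore has a gradient instability.} The bound is independent of the couplings and of the charge, and this proves (ii). The constant $f_N$ is extremely small and we do not claim that it is close to optimal. In the $SO(N)$ theory, for example, the instability begins at $f=3/4$. For a given finite source the useful test is (\ref{identity}).

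\subsection{Sources of arbitrary shape}

We return to the $SO(N)$ theory (\ref{son}) and drop spherical symmetry. We take $\lambda>0$, the sign needed for a screened point source~\cite{AHKT}. Following Refs.~\cite{NR,EW}, we treat the field equation as an algebraic constraint on the Hessians at a point. Define
\be
G^{ij}_{IJ}=\lambda\,\epsilon^{ikm}\epsilon^{jln}H^I_{kl}H^J_{mn}\ ,\qquad
g^{ij}=\delta^{ij}+\sum_IG^{ij}_{II}\ ,
\ee
and write $G(n)$ and $g(n)$ for their contractions with $n_in_j$. For static fields, (\ref{eom}), (\ref{Kt}) and (\ref{Kn}) become
\be
{\cal E}_I=g^{ij}H^I_{ij}\ ,\qquad
K^t_{IJ}=(\tr g-2)\,\delta_{IJ}+2G^{ii}_{IJ}\ ,\qquad
K_{IJ}(n)=g(n)\,\delta_{IJ}+2G_{IJ}(n)\ .
\label{sonK}
\ee

Consider a gradient stable point in vacuum. Choosing the first axis along $n$, we have
\be
G_{IJ}(n)=2\lambda\left(H_+^IH_+^J-H_-^IH_-^J-H_{23}^IH_{23}^J\right)\ ,\qquad H_\pm=\tfrac12(H_{22}\pm H_{33})\ .
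\ee
This $N\times N$ matrix has at most two negative eigenvalues, and its trace is $g(n)-1$. Gradient stability says that each eigenvalue is at least $-g(n)/2$. Summing over all $N$ eigenvalues shows that $g(n)>0$. Keeping only the negative ones then gives $g(n)-1\geq-g(n)$, so that
\be
g\geq\tfrac12\ .
\label{ghalf}
\ee

Now choose axes in which $g={\rm diag}(g_1,g_2,g_3)$, and regard each $H_{ij}$ as a vector in field space. The definition of $g$ reads
\be
g_1-1=2\lambda\left(H_{22}\cdot H_{33}-|H_{23}|^2\right)\ ,\qquad
H_{13}\cdot H_{23}-H_{12}\cdot H_{33}=0\ ,
\label{gdef}
\ee
together with permutations of the axes. The vacuum equation is $g_1H_{11}+g_2H_{22}+g_3H_{33}=0$. Consider the positive semidefinite $3\times3$ matrix $S=\sum_IH^IgH^I$. Using these relations,
\begin{align}
S_{12}&=(g_1H_{11}+g_2H_{22})\cdot H_{12}+g_3H_{13}\cdot H_{23}=0\ ,\\
g_3(g_2-1)+g_2(g_3-1)&=2\lambda\left[H_{11}\cdot(g_2H_{22}+g_3H_{33})-g_2|H_{12}|^2-g_3|H_{13}|^2\right]=-2\lambda S_{11}\ .
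\label{S11}
\end{align}
Thus $S$ is diagonal, and by (\ref{ghalf})
\be
2\lambda S_{11}=\tfrac12-2\left(g_2-\tfrac12\right)\left(g_3-\tfrac12\right)\leq\tfrac12\ ,
\ee
with the same bound for $S_{22}$ and $S_{33}$. Using (\ref{ghalf}) once more gives $\sum_I(H^I)^2\leq2S\leq1/2\lambda$. The first relation in (\ref{gdef}) then gives $g_1\leq1+\lambda(|H_{22}|^2+|H_{33}|^2)\leq2$, and likewise for $g_2$ and $g_3$. At every gradient stable vacuum point we therefore have
\be
\lambda\sum_I|H^In|^2\leq\tfrac12\quad\text{for every unit vector }n\ ,\qquad\tfrac12\leq g\leq2\ .
\label{hess}
\ee
The regime $\lambda H^2\gg1$, in which the quartic term could dominate, is always unstable.

The same relations fix the speeds. Order the eigenvalues as $g_1\leq g_2\leq g_3$, and take $n$ along the third axis. By (\ref{sonK}), the field-space trace of $K^t-K(n)$ is
\be
(N+2)(g_1+g_2-2)\ .
\ee
Suppose this is non-negative. Then $g_2,g_3\geq1$, and (\ref{S11}) with $S_{11}\geq0$ forces $g_2=g_3=1$. Hence $g_1=1$ also. Equation (\ref{S11}) and its permutations now give $S=0$, so all the $H^I$ vanish. \emph{Every stable vacuum point with a nonzero Hessian is therefore superluminal.}

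It remains to relate (\ref{hess}) to the charge. Let $\Sigma$ be a sphere of radius $R$ with outward normal $n$, lying in vacuum and enclosing all the matter. For each $j$, the vector $g^{ij}-\delta^{ij}$ is a curl. Hence $\oint_\Sigma n_ig^{ij}=0$, and ${\cal E}_I=\partial_i(g^{ij}\partial_j\pi^I)$. The flux of $g^{ij}\partial_j\pi^I$ through $\Sigma$ equals its flux at infinity, which is $4\pi q^I$ by (\ref{coulomb}). With $X=\nabla(\hat q\cdot\pi)$, and $\bar X$ the mean of $X$ over $\Sigma$, this gives
\be
4\pi|q|=\oint_\Sigma(gn)\cdot(X-\bar X)\ .
\label{flux}
\ee

Suppose every point of $\Sigma$ is gradient stable. By (\ref{hess}), $|gn|\leq2$, and the squared derivatives of $X$ along two orthonormal tangent directions sum to at most $1/\lambda$. The lowest nonzero eigenvalue of the Laplacian on $\Sigma$ is $2/R^2$, so
\be
\oint_\Sigma|X-\bar X|^2\leq\frac{R^2}2\,\frac{4\pi R^2}\lambda\ .
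\ee
Applying the Cauchy-Schwarz inequality to (\ref{flux}) gives $|q|\leq\sqrt{2/\lambda}\,R^3$. \emph{Every enclosing sphere whose radius is less than}
\be
r_c=\left(\tfrac12\lambda|q|^2\right)^{1/6}
\ee
\emph{therefore contains a point of gradient instability.} The spherical solution becomes unstable at $6\lambda y^2=1$, that is, at $r_{\rm sph}=(27\lambda|q|^2/8)^{1/6}$. The ratio is $r_c/r_{\rm sph}=(4/27)^{1/6}>0.72$, which completes the proof of (iii). Only the vacuum equation was used, so the coupling to matter may contain derivatives and may break $SO(N)$.

\subsection{Time-dependent backgrounds}

Finally, we take general $a$, $b$ and $c$, and a background defined on all of spacetime. We assume that the source contributes no second derivatives to the fluctuation equation, as is the case for a non-derivative coupling to prescribed matter. Then $Z^{\mu\nu}$ governs propagation inside matter too.

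We call the background \emph{localized} if two conditions hold. First, $\partial_\mu\partial_\nu\pi\to0$ at spatial infinity at some time. Second, its restriction $\psi(x)=\pi(t_0+n\cdot x,x)$ to each null plane obeys
\be
\nabla\psi=O(r^{-1})\ ,\qquad\nabla\nabla\psi=O(r^{-1-\epsilon})
\label{decay}
\ee
for some $\epsilon>0$. Static fields with Coulomb falloff are localized.

Suppose that the background is ghost free, $Z^{00}<0$, and has no superluminal mode anywhere. For $k_\mu=(-\omega,n)$, the matrix $-Z^{\mu\nu}k_\mu k_\nu$ is positive definite at large $\omega$ and nonsingular for all $\omega>1$. By continuity,
\be
\Delta\equiv-Z^{\mu\nu}k_\mu k_\nu\geq0\qquad\text{for }k_\mu=(-1,n)\ .
\ee

On the null plane $t=t_0+n\cdot x$, the field $\pi$ agrees with the static field $\psi$. Their spacetime Hessians there differ by terms of the form $k_\mu v_\nu+v_\mu k_\nu$. These terms drop out of $\Delta$, by the antisymmetry of the Kronecker symbols in (\ref{Z}). So $\Delta$ equals the static expression $K^t-K(n)$ evaluated on $\psi$:
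\be
\Delta_{IJ}=2a_{IJK}\,\partial_n^2\psi^K+3b_{IJKL}\left([\psi^K,\psi^L]-[\psi^K,\psi^L]_n\right)+4c_{IJKLM}[\psi^K,\psi^L,\psi^M]\ .
\ee
In each bracket one derivative can be pulled to the front, again by antisymmetry. The last two terms are thus the divergence of a vector $Y_{IJ}$, which is $O(r^{-2-\epsilon})$ by (\ref{decay}).

Integrate $\Delta$ over a cylinder of radius $\rho$ with axis $n$, and send its two ends to infinity. The first term contributes only on the ends, where $\partial_n\psi\to0$. The flux of $Y$ through the ends also tends to zero, and its flux through the side is $O(\rho^{-\epsilon})$. Letting $\rho\to\infty$, we obtain the sum rule
\be
\int\dd^3x\,\Delta=0\ .
\ee
Since $\Delta\geq0$, it vanishes everywhere on the plane. A related cancellation, of the net time advance in galileon theories dual to a free field, was noted in Ref.~\cite{CSTT}.

As $n$ and $t_0$ are arbitrary, $Z^{\mu\nu}k_\mu k_\nu=0$ at every point for every null $k$. Hence $Z^{\mu\nu}_{IJ}=\Omega_{IJ}(x)\,\eta^{\mu\nu}$. Conservation of $Z^{\mu\nu}$ makes $\Omega$ constant, and the behavior at infinity gives $\Omega_{IJ}=\delta_{IJ}$. By the chain rule,
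\be
\partial_\rho{\cal E}_I=Z^{\mu\nu}_{IJ}\,\partial_\rho\partial_\mu\partial_\nu\pi^J=\partial_\rho\Box\pi_I\ .
\ee
So ${\cal E}_I-\Box\pi_I$ is constant, and it vanishes at infinity. \emph{The background therefore satisfies $\Box\pi_I=J_I$ everywhere, and all fluctuations are exactly luminal.} This proves (iv).

\section{Discussion}

The two problems found in Ref.~\cite{AHKT} have different origins. Superluminality follows from screening itself, for any number of fields and any self-couplings. The gradient instability follows from the absence of a cubic vertex, and the $SO(N)$ symmetry matters only because it forbids that vertex. This hypothesis cannot simply be dropped, since the cubic DGP theory has stable screened solutions~\cite{NR}. By (i), any spherical screened solution stabilized by a cubic vertex is still superluminal.

Ref.~\cite{AHKT} suggested derivative couplings to matter as a way to make the $SO(N)$ theory viable. Result (iii) limits what they can achieve. For any coupling, a static body that fits inside a sphere of radius $R$ and has a stable exterior must carry a charge $|q|\leq\sqrt{2/\lambda}\,R^3$, and its exterior field must obey (\ref{hess}). A derivative coupling can thus help by keeping the charge small, as $\partial_\mu\pi^I\partial_\nu\pi_IT^{\mu\nu}$ does for static dust. It cannot stabilize a strongly nonlinear static exterior. Even a weak static exterior is superluminal wherever it is stable and its Hessian is nonzero.

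Our results concern the classical fluctuation equation in four-dimensional flat space. They do not decide whether superluminality is fatal for the effective theory, which remains debated~\cite{Adams,dRKT}. They also do not apply to the subluminal solutions of Refs.~\cite{BCG,GKP,GGHT}, which have nontrivial asymptotics or a curved background. We leave open the optimal value of $f_N$, and whether $r_c$ can be replaced by $r_{\rm sph}$ for sources of every shape.

\end{document}
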